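# Hitting minors and close relatives of Feedback Vertex Set in graphs of bounded rank-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baste, Sau, and Thilikos (SIAM J. Comput. 2023) showed that, for every finite family $\mathcal F$, all $\mathcal F$-minors can be hit optimally in time $2^{O(k\log k)}\cdot n^{O(1)}$ on graphs of treewidth $k$. To our knowledge, no comparable bound was known for the width measures of dense graphs. Even for Subset Feedback Vertex Set, the fastest algorithm on graphs of rank-width $r$, due to Bergougnoux, Papadopoulos, and Telle (Algorithmica 2022), takes time $2^{O(r^3)}\cdot n^{O(1)}$, while the known lower bound is $2^{\Omega(r^2)}$.

We determine the dependency on rank-width for these problems. The following bounds hold for $\mathcal F$-Minor Deletion, for every $\mathcal F$, and for Subset Feedback Vertex Set, Node Multiway Cut, Even Cycle Transversal, Subset Odd Cycle Transversal, and Subset Even Cycle Transversal.

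- They can be solved in time $2^{O(r^2)}\cdot n^{O(1)}$ on graphs of rank-width $r$. Apart from trivial families $\mathcal F$, this is optimal under the Exponential Time Hypothesis.
- They can be solved in time $2^{O(q\log q)}\cdot n^{O(1)}$ on graphs of $\mathbb Q$-rank-width $q$. This covers graphs of clique-width $q$, with no expression given.
- They can be solved in time $2^{O(b\log b)}\cdot n^{O(1)}$, given a layout of Boolean-width $b$.

All bounds come from one algorithm. It describes the edges of a solution across a cut of width $w$ by a forest, or a sparse graph, with $O(w)$ nodes, and guesses the outside neighborhoods of all these nodes at once.

## 1 Introduction

The best possible dependency on treewidth is by now known for many vertex-deletion problems. Two results are relevant here.

- Baste, Sau, and Thilikos [BST23] solved $\mathcal F$-Minor Deletion in time $2^{O(k\log k)}\cdot n^{O(1)}$ on graphs of treewidth $k$, for every finite family $\mathcal F$.
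- Bergougnoux, Bonnet, Brettell, and Kwon [BBBK20] and Jacob, Bellitto, Defrain, and Pilipczuk [JBDP21] showed that, under the Exponential Time Hypothesis (ETH), $2^{\Theta(k\log k)}$ is the right dependency for several relatives of Feedback Vertex Set (FVS).

Graphs of small treewidth are sparse. For dense graphs, the standard measures are clique-width, rank-width [OS06], $\mathbb Q$-rank-width [OSV14], and Boolean-width [BTV11]; see Section 2. The last three are at most the clique-width and at most the treewidth plus one. The two rank measures can moreover be approximated within a constant factor in single-exponential time, which is not known for clique-width.

The problems above are fixed-parameter tractable for all these measures [CMR00], but the meta-theorem gives no useful running time. FVS itself can be solved in time $2^{O(r^2)}\cdot n^{O(1)}$ for rank-width $r$ and in time $2^{O(q\log q)}\cdot n^{O(1)}$ for $\mathbb Q$-rank-width $q$ [GH10, BK21]. Bergougnoux, Korhonen, and Nederlof [BKN23] proved that the first bound is optimal under ETH. The logic of [BDJ23] extends such algorithms to many problems with connectivity and acyclicity constraints. We show that the same running times suffice for hitting arbitrary minors and for the subset and parity variants of FVS.

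**Hitting minors in dense graphs.** We know of no explicit bound for general $\mathcal F$ under any of the four measures, not even for Vertex Planarization.

**Theorem 1.1.** *Let $\mathcal F$ be a finite non-empty family of non-empty graphs. Weighted $\mathcal F$-Minor Deletion can be solved in time*

*(a) $2^{O(r^2)}\cdot n^{O(1)}$ on graphs of rank-width $r$;*

*(b) $2^{O(q\log q)}\cdot n^{O(1)}$ on graphs of $\mathbb Q$-rank-width $q$;*

*(c) $2^{O(b\log b)}\cdot n^{O(1)}$ if a layout of Boolean-width $b$ is given.*

Part (b) extends the theorem of [BST23] from treewidth to a smaller parameter. Our proof uses their bound on the size of representatives as a black box.

**Hitting cycles in dense graphs.** Bergougnoux, Papadopoulos, and Telle [BPT22] solved Subset Feedback Vertex Set (SFVS) and Node Multiway Cut (NMwC) in time $2^{O(r^3)}\cdot n^4$ and in time $2^{O(q^2\log q)}\cdot n^4$. Each exponent exceeds the one for FVS by a factor of the width, and they did not expect SFVS to be solvable as fast as FVS. For clique-width, [JBDP21] obtained $2^{O(k\log k)}\cdot n$, given a $k$-expression. For rank-width, the gap between $r^2$ and $r^3$ remained open. We close it, also for Even Cycle Transversal (ECT), Subset Odd Cycle Transversal (SOCT), and Subset Even Cycle Transversal (SECT).

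**Theorem 1.2.** *The weighted versions of SFVS, NMwC, ECT, SOCT, and SECT can be solved within each of the three bounds of Theorem 1.1.*

The proof also lowers the remaining bound of [BPT22], for SFVS and NMwC on a layout of mim-width $w$, from $n^{O(w^2)}$ to $n^{O(w)}$. Our polynomial factors are not linear, so the algorithm of [JBDP21] stays faster when a $k$-expression is available.

**Lower bounds.** For treewidth, the complexity of hitting minors depends on $\mathcal F$ [BST20, BST23]. For rank-width it does not, as short reductions from the result of [BKN23] show.

**Theorem 1.3.** *Suppose that every graph of $\mathcal F$ has an edge. Unless ETH fails, none of the problems of Theorems 1.1 and 1.2 can be solved in time $2^{o(r^2)}\cdot n^{O(1)}$, even without weights.*

Bounds (b) and (c) are optimal under ETH whenever $2^{o(k\log k)}$ is excluded for treewidth $k$. This is the case for all five problems of Theorem 1.2 [BBBK20]. It is also the case for Vertex Planarization, and for $\mathcal F=\{H\}$ with $H$ connected and not a contraction of the chair or the banner [BST20, BST23]. We make no optimality claim about (b) and (c) for other families.

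**The technique.** We start from the idea behind the algorithms of [JBDP21]. The connectivity that a partial solution must remember fits in an annotated forest with $O(k)$ nodes, and auxiliary vertices stand for neighbors that will arrive later. In a $k$-expression, the labels say which vertices share an auxiliary vertex. A cut of rank $r$ comes with no labels and has up to $2^r$ different neighborhoods.

We therefore apply the forest idea to the cut itself. The block forest of the bipartite graph that a solution induces across the cut has only $O(r)$ relevant nodes. Naming them gives each vertex a triple of numbers, such that two vertices on opposite sides share a block exactly when their triples coincide in some position. For minor-free graphs we obtain similar tuples from an orientation, as in the adjacency labels of [KNR92].

The main new step is Lemma 3.4. It shows that everything the outside imposes through such tuples can be guessed at once. In contrast, [BPT22] guesses a neighborhood class separately for each of $O(r)$ pieces, which is the source of their extra factor.

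We borrow several other ingredients. Guessing the outside is the "expectation" technique of [BSTV13]. Pruning lists of explicit partial solutions follows [BK21, BPT22]. Counting integer vectors through a basis of rows is from [OSV14], and encoding sparse neighborhoods by power sums appears in [BMN+11].

Section 2 contains preliminaries and Section 3 the common algorithm. Theorems 1.1, 1.2, and 1.3 are proven in Sections 4, 5, and 6, respectively.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. Graphs are finite and simple. A *marked graph* is a graph with a set $S$ of marked vertices, and subgraphs inherit the marks. An *$S$-cycle* is a cycle through a marked vertex. A *block* is a bridge or a maximal 2-connected subgraph, where 2-connected graphs have at least three vertices.

For disjoint $X,Y\subseteq V(G)$, let $G[X,Y]$ be the bipartite graph on $X\cup Y$ formed by the edges between $X$ and $Y$. Let $\operatorname{mim}(X,Y)$ be the largest size of an induced matching in $G[X,Y]$.

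**Width measures.** A *layout* of $G$ is a rooted binary tree whose leaves are the vertices of $G$. Each node defines a cut $(A,B)$, where $A$ is the set of leaves below it and $B=V(G)\setminus A$. Let $M$ be the $A\times B$ adjacency matrix. We measure the cut by one of three numbers:

- the rank of $M$ over $\mathbb F_2$, which defines *rank-width*;
- the rank of $M$ over $\mathbb Q$, which defines *$\mathbb Q$-rank-width*;
- $\log_2|\{N(Y)\cap A: Y\subseteq B\}|$, which defines *Boolean-width*.

The width of a layout is the maximum over its cuts, and the width of $G$ is the minimum over its layouts. Each of the three numbers is at least $\operatorname{mim}(A,B)$, because an induced matching gives an identity submatrix. For the comparisons with clique-width and treewidth, see [OSV14, BTV11, ABR+10].

For both rank measures, if $G$ has width $w$, then a layout of width at most $3w+1$ can be computed in time $2^{O(w)}\cdot n^{O(1)}$ [OS06, OSV14]. So we always assume that a layout is given, together with an integer $w\ge2$ bounding its width.

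**Boundaries.** A graph *with boundary* $T$ is a graph whose vertex set contains $T$. Two graphs $J,K$ with the same boundary are assumed to share only the vertices of $T$, with the same marks. In their union $J\cup K$, a common edge is taken once.

**Problems.** Let $\mathcal G$ be a class of marked graphs that contains the empty graph.

> **$\mathcal G$-Deletion**
> **Input:** A marked graph $G$ with positive integer vertex weights.
> **Parameter:** One of the three widths of $G$.
> **Task:** Find a set $Z$ of maximum weight with $G[Z]\in\mathcal G$. Equivalently, delete a set of minimum weight.

In $\mathcal F$-Minor Deletion, $\mathcal G$ consists of the graphs with no minor in $\mathcal F$, and marks are ignored. In SFVS, SOCT, and SECT, it consists of the graphs with no $S$-cycle, no odd $S$-cycle, and no even $S$-cycle, respectively. We call these the three *cycle classes*. ECT is SECT with all vertices marked.

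NMwC asks for a minimum-weight set of non-terminals that meets all paths between distinct terminals. It has a standard reduction to SFVS. Add one marked vertex adjacent to all terminals, and give it and the terminals a prohibitively large weight. Attaching the new vertex at the root of the layout increases each width by at most one.

## 3 Dynamic programming over a layout

### 3.1 Interfaces

Two tuples of $[m]^d$ *agree* if they are equal in at least one position.

**Definition 3.1.** Let $X,Y$ be disjoint vertex sets of a graph $G$. An *$(m,d)$-interface* of $(X,Y)$ is a pair of maps $\alpha\colon X\to[m]^d$ and $\beta\colon Y\to[m]^d$ such that

- $\beta$ takes at most $m$ distinct values, and
- $\alpha(x)$ and $\beta(y)$ agree for every edge $xy$ of $G[X,Y]$.

Its *completion* is obtained from $G[X\cup Y]$ by joining every $x\in X$ and $y\in Y$ whose tuples agree.

**Definition 3.2.** A class $\mathcal G$ of marked graphs is *suitable* if it is closed under subgraphs, can be recognized in polynomial time, and satisfies the following for some positive integers $c,d,\mu$.

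**(P1)** Let $H\in\mathcal G$, let $(X,Y)$ be a partition of $V(H)$, and let $w\ge\max(1,\operatorname{mim}(X,Y))$ be an integer. Then $(X,Y)$ has a $(\mu w,d)$-interface whose completion is in $\mathcal G$.

**(P2)** If $H\in\mathcal G$ and a non-edge $uv$ of $H$ is an edge of a subgraph $K_{c+1,c+1}$ of $H+uv$, then $H+uv\in\mathcal G$.

**(P3)** Let $J_1,\dots,J_N$ be marked graphs with the same boundary $T$ and of total size $\ell$, and let $t=|T|+2$. In time $2^{O(t\log t)}\ell^{O(1)}$ one can select $2^{O(t\log t)}$ indices with the following property. If $K$ has boundary $T$ and shares no edge with any graph of the list, and $J_i\cup K\in\mathcal G$, then $J_{i'}\cup K\in\mathcal G$ for some selected $i'\le i$.

**Theorem 3.3.** *If $\mathcal G$ is suitable, then $\mathcal G$-Deletion can be solved within each of the three bounds of Theorem 1.1.*

For the rest of this section, fix a suitable class $\mathcal G$ and put $m=\mu w$. Hidden constants depend on $\mathcal G$. Let $f(w)=w^2$ for rank-width, and let $f(w)=w\log w$ for the other two measures.

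### 3.2 Guessing the outside

Fix a cut $(A,B)$ of the layout. An *expectation* is a function $\sigma\colon A\to2^{[m]}$. Let $X\subseteq A$ and $Y\subseteq B$, and let $(\alpha,\beta)$ be an $(m,d)$-interface of $(X,Y)$. We say that $\sigma$ *fits* it if $Y$ can be partitioned into possibly empty sets $Y_1,\dots,Y_m$ such that:

**(E1)** if $a\in A$ has a neighbor in $Y_j$, then $j\in\sigma(a)$;

**(E2)** if $a\in X$, $j\in\sigma(a)$, and $y\in Y_j$, then $\alpha(a)$ and $\beta(y)$ agree.

Condition (E1) concerns all of $A$, and not only $X$. This is what will let us replace $X$ by another set.

**Lemma 3.4.** *In time $2^{O(f(w))}\cdot n^{O(1)}$ one can compute a family $\Sigma$ of $2^{O(f(w))}$ expectations such that, for all $X\subseteq A$ and $Y\subseteq B$, every $(m,d)$-interface of $(X,Y)$ is fitted by a member of $\Sigma$.*

*Proof.* Consider an interface $(\alpha,\beta)$ of $(X,Y)$. Choose a list of tuples $\beta_1,\dots,\beta_m$ that includes all values of $\beta$, and partition $Y$ so that $\beta$ equals $\beta_j$ on $Y_j$.

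A vertex $y\in Y$ *forbids* a pair $(a,\gamma)\in A\times[m]^d$ if $ay$ is an edge and $\beta(y)$ does not agree with $\gamma$. A pair is *free* if no vertex of $Y$ forbids it. Define
$$\sigma(a)=\{j\in[m] : \beta_j\text{ agrees with every }\gamma\text{ such that }(a,\gamma)\text{ is free}\}.\tag{1}$$
If $a$ has a neighbor in $Y_j$ and $(a,\gamma)$ is free, then $\gamma$ agrees with $\beta_j$. This gives (E1). For $a\in X$ the pair $(a,\alpha(a))$ is free, which gives (E2).

The function $\sigma$ depends only on the list $\beta_1,\dots,\beta_m$ and on the set of free pairs. There are $m^{dm}=2^{O(w\log w)}$ lists. It therefore suffices to enumerate $2^{O(f(w))}$ subsets of $A\times[m]^d$ that include every possible set of free pairs. We then apply (1) to all combinations.

Given a red-blue coloring of $[d]\times[m]$, call a tuple $\xi$ *red* if all pairs $(i,\xi_i)$ are red, and define *blue* tuples likewise. We use two facts.

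- A red tuple never agrees with a blue one.
- If $\xi$ and $\gamma$ do not agree, then a uniformly random coloring makes $\xi$ red and $\gamma$ blue with probability $4^{-d}$.

**Claim 3.5.** *There is $R\subseteq Y$ with $|R|\le4^dw$ such that every pair that is not free is forbidden by a vertex of $R$.*

*Proof.* Take an inclusion-minimal set $R$ with the latter property. For each $y\in R$ there is a pair $(a_y,\gamma_y)$ forbidden by $y$ and by no other vertex of $R$. By averaging, some coloring makes $\beta(y)$ red and $\gamma_y$ blue for at least $4^{-d}|R|$ vertices $y\in R$.

Let $y,y'$ be two such vertices. Then $\beta(y')$ does not agree with $\gamma_y$, and yet $y'$ does not forbid $(a_y,\gamma_y)$. Hence $a_yy'$ is not an edge. So the edges $a_yy$ of these vertices form an induced matching in $G[A,B]$, and $4^{-d}|R|\le\operatorname{mim}(A,B)\le w$. ◁

We now treat the three measures in turn.

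*Rank over $\mathbb F_2$.* The matrix $M$ has $s\le2^w$ distinct columns. The free pairs are determined by the column of $y$ and the tuple $\beta(y)$, for all $y\in R$. This leaves at most
$$(sm^d+1)^{4^dw}=2^{O(w^2)}\tag{2}$$
possibilities, which we enumerate directly.

*Rank over $\mathbb Q$.* A pair $(a,\gamma)$ is free if and only if
$$\sum_{y\in R}M[a,y]\prod_{i=1}^d\bigl(\beta(y)_i-\gamma_i\bigr)^2=0.\tag{3}$$
Indeed, all terms are non-negative, and the term of $y$ is positive exactly when $y$ forbids the pair. For $e\in\{0,1,2\}^d$, define $z_e\in\mathbb Z^A$ by
$$z_e(a)=\sum_{y\in R}M[a,y]\prod_{i=1}^d\beta(y)_i^{\,e_i}.$$
Expanding the product turns the left side of (3) into a linear combination of the numbers $z_e(a)$, with coefficients that depend only on $\gamma$. So the $3^d$ vectors $z_e$ determine the free pairs.

Fix at most $w$ rows of $M$ that span its row space. Each $z_e$ lies in the column space of $M$, so it is determined by its entries in these rows. Those entries are integers between $0$ and $4^dwm^{2d}$. We enumerate all
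$$(4^dwm^{2d}+1)^{3^dw}=2^{O(w\log w)}$$
choices and recover the other entries by linear algebra.

*Boolean-width.* We first construct $O(\log m)$ colorings such that, for every ordered pair $(\xi,\gamma)$ of tuples that do not agree, one of the colorings makes $\xi$ red and $\gamma$ blue. There are at most $m^{2d}$ such pairs. Among all $2^{dm}$ colorings, repeatedly take one that handles the most remaining pairs. It handles at least a $4^{-d}$ fraction of them, so the process ends after $O(\log m)$ steps. These colorings do not depend on the interface.

For each chosen coloring $\chi$, let $N_\chi$ be the set of vertices of $A$ with a neighbor $y\in Y$ such that $\beta(y)$ is red. A pair $(a,\gamma)$ is forbidden if and only if, for some chosen $\chi$, the tuple $\gamma$ is blue and $a\in N_\chi$.

Each $N_\chi$ is one of the at most $2^w$ sets $N(Y')\cap A$ with $Y'\subseteq B$. These sets can be listed by starting from the empty set and adding one neighborhood at a time. This leaves $2^{O(w\log m)}=2^{O(w\log w)}$ possibilities. ∎

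### 3.3 Algorithm

Let $\mathcal A\subseteq\mathcal B\subseteq2^A$. We say that $\mathcal A$ *represents* $\mathcal B$ if, for all $Y\subseteq B$ and $X\in\mathcal B$ with $G[X\cup Y]\in\mathcal G$, some $X'\in\mathcal A$ of weight at least that of $X$ satisfies $G[X'\cup Y]\in\mathcal G$. This relation is transitive.

**Lemma 3.6.** *Given $\mathcal B\subseteq2^A$, a family of size $2^{O(f(w))}$ that represents $\mathcal B$ can be computed in time $2^{O(f(w))}\cdot(|\mathcal B|+n)^{O(1)}$.*

*Proof.* Fix an order on $A$, and let $\Sigma$ be given by Lemma 3.4. A *guess* consists of an expectation $\sigma\in\Sigma$ and, for each $j\in[m]$, a set $P_j$ of at most $c$ new vertices called *ports*, each marked or unmarked. Up to renaming ports, there are $|\Sigma|\cdot2^{O(m)}$ guesses.

Fix a guess. For $X\in\mathcal B$ and $j\in[m]$, let
$$U_j(X)=\{a\in X: j\in\sigma(a)\}.$$
Call the first $\min(c,|U_j(X)|)$ vertices of $U_j(X)$ the *anchors of $j$*, and give the $i$-th of them the name $(j,i)$. A vertex may receive several names.

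The *shape* of $X$ records which names are used, which of them denote the same vertex, and which denote marked vertices. There are at most $(2cm+1)^{cm}$ shapes.

Let $J(X)$ be obtained from $G[X]$ by adding the ports and joining $P_j$ completely to $U_j(X)$, for every $j$. Its boundary consists of the ports and the anchors, so it has at most $2cm$ vertices. For sets of the same shape we identify anchors with the same name, so that their graphs have the same boundary.

For each guess and each shape, list the graphs $J(X)$ of that shape by non-increasing weight of $X$, and apply (P3). Output all sets selected in this way. The bounds on size and time follow, since $m=O(w)$.

For correctness, let $X\in\mathcal B$ and $Y\subseteq B$ satisfy $G[X\cup Y]\in\mathcal G$. We have $\operatorname{mim}(X,Y)\le\operatorname{mim}(A,B)\le w$. By (P1), the pair $(X,Y)$ has an $(m,d)$-interface whose completion is in $\mathcal G$. Let $\sigma\in\Sigma$ fit it, with the partition $Y_1,\dots,Y_m$. Choose $P_j\subseteq Y_j$ of size $\min(c,|Y_j|)$, and consider the guess given by $\sigma$ and these ports.

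Let $K$ be obtained from $G[Y]$ by adding the anchors of the shape of $X$ and joining the anchors of $j$ completely to $Y_j\setminus P_j$, for every $j$. Its boundary consists of the ports and the anchors. Every edge of $K$ within the boundary joins two ports, so $K$ shares no edge with any graph $J(X')$.

For $X'\in\mathcal B$ of the same shape as $X$, let $H(X')$ be obtained from the disjoint union of $G[X']$ and $G[Y]$ by joining $U_j(X')$ completely to $Y_j$, for every $j$.

**Claim 3.7.** *$J(X')\cup K\in\mathcal G$ if and only if $H(X')\in\mathcal G$.*

*Proof.* The first graph is a spanning subgraph of the second, which gives one direction. An edge of $H(X')$ missing from $J(X')\cup K$ has the form $uy$, where $u\in U_j(X')$ is not an anchor of $j$ and $y\in Y_j\setminus P_j$. In that case $j$ has exactly $c$ anchors and $c$ ports. Together with $u$ and $y$, they span a $K_{c+1,c+1}$ all of whose edges except $uy$ are in $J(X')\cup K$. By (P2), the missing edges can be added one at a time without leaving $\mathcal G$. ◁

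By (E2), $H(X)$ is a subgraph of the completion, so $H(X)\in\mathcal G$. By the claim, $J(X)\cup K\in\mathcal G$. By (P3), we have output a set $X'$ of the same shape and of at least the same weight with $J(X')\cup K\in\mathcal G$. By the claim again, $H(X')\in\mathcal G$. Finally, (E1) shows that $G[X'\cup Y]$ is a subgraph of $H(X')$, so it belongs to $\mathcal G$. ∎

*Proof of Theorem 3.3.* We process the layout bottom-up. At a node with cut $(A,B)$ we compute a family of size $2^{O(f(w))}$ that represents $2^A$.

- **Leaf node.** For a leaf $v$, take $\{\emptyset,\{v\}\}$.
- **Internal node.** Let $A=A_1\cup A_2$, and let $\mathcal A_1,\mathcal A_2$ be the families of the children. Apply Lemma 3.6 to $\mathcal B=\{X_1\cup X_2: X_1\in\mathcal A_1,\ X_2\in\mathcal A_2\}$.

The family $\mathcal B$ represents $2^A$. Indeed, given $X\subseteq A$ and $Y\subseteq B$ with $G[X\cup Y]\in\mathcal G$, first replace $X\cap A_1$ by some $X_1\in\mathcal A_1$, with $(X\cap A_2)\cup Y$ as the outside. Then replace $X\cap A_2$ by some $X_2\in\mathcal A_2$, with $X_1\cup Y$ as the outside. By transitivity, the computed family represents $2^A$ as well.

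At the root we return a heaviest set of the family that induces a graph of $\mathcal G$. Taking $Y=\emptyset$ in the definition of representation shows that it is optimal. There are $2n-1$ nodes, and each takes time $2^{O(f(w))}\cdot n^{O(1)}$. ∎

## 4 Hitting minors

Let $\mathcal G$ be the class of graphs with no minor in $\mathcal F$. It is closed under subgraphs and can be recognized in polynomial time [RS95]. Let $h$ be the number of vertices of some graph in $\mathcal F$, so that no graph in $\mathcal G$ has a $K_h$ minor.

By Mader's theorem [Mad67], there is an integer $\delta\ge1$ such that every graph in $\mathcal G$ is $\delta$-degenerate. Hence every $p$-vertex graph in $\mathcal G$ has

- at most $\delta p$ edges, and an orientation with out-degrees at most $\delta$;
- an independent set of size at least $p/(\delta+1)$;
- at most $2^\delta p+1$ cliques, counting the empty one.

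The counting in the next proof is standard; compare [FOT10, GHO+17].

**Lemma 4.1.** *The class $\mathcal G$ satisfies (P1) with $d=2\delta$.*

*Proof.* Let $F=H[X,Y]$, so that $F\in\mathcal G$. Take a maximum matching of $F$, contract its edges, and delete all other vertices. The result is in $\mathcal G$, and its independent sets correspond to induced matchings of $F$. So the matching has at most $(\delta+1)w$ edges. Its vertex set $C$ is a vertex cover of $F$ with $|C|\le2(\delta+1)w$.

Start with the edgeless graph $Q$ on $C$, and process the vertices $v\notin C$ one by one. If two neighbors of $v$ are non-adjacent in $Q$, join them and call $v$ *used*. The final graph $Q$ is a minor of $F$, so at most $\delta|C|$ vertices are used. The neighborhood of every unused vertex outside $C$ is a clique of $Q$.

Group the vertices of $F$ by their side and their neighborhood in $F$. By the above, there are at most
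$$g=(1+\delta+2^\delta)|C|+2=O(w)$$
groups. Number them with distinct elements of $[g]$.

Adjacency in $F$ depends only on the groups. The resulting graph on the groups is isomorphic to an induced subgraph of $F$, so it can be oriented with out-degrees at most $\delta$. Let $o(i)\in[g+1]^\delta$ list the out-neighbors of group $i$, padded with the value $g+1$. For $x\in X$ in group $i$ and $y\in Y$ in group $j$, put
$$\alpha(x)=(o(i),\underbrace{i,\dots,i}_{\delta}),\qquad\beta(y)=(\underbrace{j,\dots,j}_{\delta},o(j)).$$
These tuples agree exactly when one of the two groups is an out-neighbor of the other, that is, when $xy$ is an edge. So $(\alpha,\beta)$ is a $(g+1,2\delta)$-interface whose completion is $H$ itself. ∎

For (P3) we use the linear bound on minimum representatives, which is the main structural result of [BST23].

**Theorem 4.2** ([BST23])**.** *There is a constant $\kappa$, depending only on $\mathcal F$, with the following property. For every $K\in\mathcal G$ with boundary $T$ there is $K_0\in\mathcal G$ with boundary $T$, with $K_0[T]=K[T]$, and with at most $\kappa(|T|+1)$ vertices, such that for every $J$ with boundary $T$ and $J[T]=K[T]$,*
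$$J\cup K\in\mathcal G\iff J\cup K_0\in\mathcal G.$$

**Lemma 4.3.** *The class $\mathcal G$ satisfies (P3).*

*Proof.* Enumerate all graphs $K_0$ with boundary $T$, at most $\kappa t$ vertices, and at most $\delta\kappa t$ edges. There are $2^{O(t\log t)}$ of them. For each $K_0$, select the least index $i$, if one exists, such that
$$E(J_i[T])\subseteq E(K_0[T])\quad\text{and}\quad J_i\cup K_0\in\mathcal G.\tag{4}$$

Suppose that $J_i\cup K\in\mathcal G$. Let $K'=K\cup J_i[T]$, which belongs to $\mathcal G$. Let $K_0$ be given by Theorem 4.2 for $K'$. It is one of the enumerated graphs.

Consider any index $j$ with $E(J_j[T])\subseteq E(K'[T])$. Applying Theorem 4.2 with $J=J_j\cup K'[T]$ shows that $J_j\cup K'\in\mathcal G$ if and only if $J_j\cup K_0\in\mathcal G$.

Taking $j=i$, we see that $i$ satisfies (4). Hence some $i'\le i$ is selected for $K_0$. Taking $j=i'$, we get $J_{i'}\cup K'\in\mathcal G$, and so its subgraph $J_{i'}\cup K$ is in $\mathcal G$. ∎

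*Proof of Theorem 1.1.* Property (P2) holds vacuously with $c=h$. Indeed, $K_{h+1,h+1}$ minus an edge contains $K_{h,h}$, and thus a $K_h$ minor. By Lemmas 4.1 and 4.3, the class $\mathcal G$ is suitable, and Theorem 3.3 applies. ∎

## 5 Hitting cycles

Now let $\mathcal G$ be one of the three cycle classes. Solutions can be dense, and a cut may split them into exponentially many neighborhoods. We show that only the blocks of the cut matter.

### 5.1 Filling bipartite blocks

We use the following characterization. It also shows that the cycle classes can be recognized in polynomial time.

**Lemma 5.1** ([JBDP21, Lemma 3.1])**.** *Let $L$ be a 2-connected marked graph with at least one marked vertex.*

1. *$L$ has an $S$-cycle.*
2. *$L$ has no odd $S$-cycle if and only if it is bipartite.*
3. *$L$ has no even $S$-cycle if and only if every marked vertex has degree two, every component of $L-S$ is bipartite and has exactly two edges leaving it, and some $S$-cycle is odd.*

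**Lemma 5.2.** *Let $H\in\mathcal G$, and let $D$ be a 2-connected bipartite subgraph of $H$. If $u$ and $v$ lie on opposite sides of $D$ and are non-adjacent in $H$, then $H+uv\in\mathcal G$.*

*Proof.* Let $L$ be the block of $H$ that contains $D$. The blocks of $H+uv$ are those of $H$, with $L$ replaced by $L+uv$. So it suffices to show that $L+uv\in\mathcal G$. This is clear if $L$ has no marked vertex, which by Lemma 5.1 is always the case for SFVS. Assume that $L$ has a marked vertex, and note that $D$ contains a $u$–$v$ path of odd length.

For SOCT, the graph $L$ is bipartite. The odd path shows that $u$ and $v$ lie on opposite sides, so $L+uv$ is bipartite.

For SECT, no vertex of $D$ is marked, because each of them lies on an even cycle. So $D$ is contained in one component of $L-S$. This component is bipartite, with $u$ and $v$ on opposite sides. Adding $uv$ therefore preserves every condition in Lemma 5.1(3). ∎

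### 5.2 Forest representation of a cut

**Lemma 5.3.** *Let $F$ be a bipartite graph with sides $X,Y$ and with no induced matching of size $w+1$. Then $(X,Y)$ has a $(14w+2,3)$-interface in which the tuples of $x\in X$ and $y\in Y$ agree if and only if $x$ and $y$ lie in a common block of $F$.*

*Proof.* Consider the forest whose nodes are the vertices and the blocks of $F$, where each block is adjacent to its vertices. Root every tree of this forest at a vertex of $F$. Let $\operatorname{top}(L)$ be the parent of a block $L$, and let $\operatorname{up}(v)$ be the parent of a non-root vertex $v$. The *depth* of $v$ is the number of blocks on its path to the root.

Two vertices $u,v$ share a block if and only if
$$\operatorname{up}(u)=\operatorname{up}(v),\quad\text{or}\quad\operatorname{top}(\operatorname{up}(u))=v,\quad\text{or}\quad\operatorname{top}(\operatorname{up}(v))=u.\tag{5}$$
In the first case their depths are equal, and in the other two they differ by one. Call a vertex a *top* if it equals $\operatorname{top}(L)$ for some block $L$.

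*There are at most $6w$ tops.* For each top $v$, choose a neighbor $v'$ in a child block of $v$. Split the tops into six groups by side and by depth modulo 3. Suppose that $u$ and $v$ are in the same group and $uv'$ is an edge. The depths of $u$ and $v'$ differ by at most one, so by the choice of the groups $v'$ is deeper than $u$ by exactly one. Then (5) gives $u=\operatorname{top}(\operatorname{up}(v'))=v$. Hence the edges $vv'$ of each group form an induced matching.

*There are at most $2w$ blocks that are 2-connected.* In each such block $L$, choose an edge that avoids $\operatorname{top}(L)$. Both its ends have parent $L$. Split the chosen edges into two groups by the parity of the depth of their ends. Ends of different edges in one group have different parents, and their depths do not differ by one. By (5) they are non-adjacent, so each group is an induced matching.

Identify the tops and the 2-connected blocks with distinct numbers in $[8w]$. For $x\in X$ and $y\in Y$, put
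$$\alpha(x)=\bigl(\operatorname{up}(x),\ \operatorname{top}(\operatorname{up}(x)),\ x\bigr),\qquad\beta(y)=\bigl(\operatorname{up}(y),\ y,\ \operatorname{top}(\operatorname{up}(y))\bigr).$$
An entry that is undefined or has no number is replaced by $8w+1$ in $\alpha$ and by $8w+2$ in $\beta$. A block that is the parent of two vertices has at least three vertices, so it is 2-connected and has a number. Therefore the three positions test exactly the three alternatives of (5). In particular, the tuples of adjacent vertices agree.

It remains to count the values of $\beta$. The tops give at most $6w$ values. If $y$ is not a top, there are three cases.

- If $\operatorname{up}(y)$ is 2-connected, it determines $\beta(y)$. This gives at most $2w$ values.
- If $\operatorname{up}(y)$ is a bridge, its top determines $\beta(y)$. This gives at most $6w$ values.
- Otherwise $y$ is isolated. This gives one value.

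The total is at most $14w+1$. ∎

### 5.3 Algorithm

Property (P3) is provided by the reduced forests of Jacob et al.

**Lemma 5.4** ([JBDP21, Definition 3.4, Lemmas 3.5 and 3.10])**.** *Every $J\in\mathcal G$ with boundary $T$ has a reduced forest. This is a forest with $O(|T|+1)$ nodes that contains $T$ and whose nodes and edges carry labels from a fixed finite set. If $J,K\in\mathcal G$ have boundary $T$ and no common edge, then reduced forests of $J$ and $K$ determine whether $J\cup K\in\mathcal G$.*

A reduced forest is obtained from the blocks of $J$ by deleting leaves and shortening paths, so it can be computed in polynomial time.

*Proof of Theorem 1.2.* By the reductions in Section 2 and by Theorem 3.3, it suffices to show that each cycle class is suitable. The classes are closed under subgraphs.

For (P1), apply Lemma 5.3 to $F=H[X,Y]$. Every edge added by the completion joins opposite sides of a 2-connected block of $F$. By Lemma 5.2, these edges can be added one at a time without leaving $\mathcal G$.

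Property (P2) holds with $c=2$ by Lemma 5.2, since $K_{3,3}$ minus an edge is 2-connected and bipartite.

For (P3), discard the graphs $J_i\notin\mathcal G$ and compute a reduced forest of each remaining one. For every forest that occurs, select the least index with that forest. There are $2^{O(t\log t)}$ possible forests. If $J_i\cup K\in\mathcal G$, then $J_i,K\in\mathcal G$. By Lemma 5.4, the selected index $i'\le i$ with the same forest satisfies $J_{i'}\cup K\in\mathcal G$. ∎

The count in (2) uses only the number $s\le n$ of distinct columns and the bound $\operatorname{mim}(A,B)\le w$. Suppose therefore that all cuts of the given layout satisfy $\operatorname{mim}(A,B)\le w$, that is, the layout has mim-width at most $w$. Then the same algorithm runs in time $n^{O(w)}$, as announced for SFVS and NMwC.

## 6 The lower bound

We reduce from the following result.

**Theorem 6.1** ([BKN23])**.** *Unless ETH fails, Independent Set cannot be solved in time $2^{o(r^2)}\cdot n^{O(1)}$ on graphs of rank-width $r$.*

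*Proof of Theorem 1.3.* Let $G$ be an $n$-vertex graph with at least one edge, and let $a$ be its independence number. Each construction below has polynomial size and only adds twins or pendant vertices, so it does not increase the rank-width. All weights are one, and in the subset problems all vertices are marked.

*$\mathcal F$-Minor Deletion, SFVS, ECT, and SECT.* In each case the target class contains all edgeless graphs, and its members have no subgraph $K_{p,p}$, for some constant $p$. Replace every vertex of $G$ by $N=pn$ pairwise non-adjacent twins.

The copies of a maximum independent set induce a member of the class with $Na$ vertices. Conversely, let $Z$ induce a member of the class. The vertices of $G$ with at least $p$ copies in $Z$ form an independent set. Hence
$$|Z|\le Na+(p-1)n<N(a+1),$$
and the optimum determines $a$.

*SOCT.* Replace every vertex by two adjacent twins. The independence number is still $a$, so an induced bipartite subgraph has at most $2a$ vertices. The copies of a maximum independent set induce a matching with $2a$ vertices, so the optimum is $2a$.

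*NMwC.* Attach a pendant terminal to every vertex. A subset of $V(G)$ separates all terminals if and only if it is a vertex cover of $G$. So the optimum is $n-a$.

In each case, an algorithm running in time $2^{o(r^2)}\cdot n^{O(1)}$ would compute $a$ within a bound of the same form. By Theorem 6.1, this contradicts ETH. ∎
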